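# A short proof that cyclic automorphic orbits in free groups are not spectrally rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray proved, using improved relative train tracks, that for every automorphism $\Phi$ and every element $g$ of a free group, the translation lengths of the elements $\Phi^n(g)$, $n\in\mathbb Z$, do not determine a point of Outer space. We give a short, self-contained proof that uses only reduced words and axes in Cayley trees. It treats all automorphisms and all ranks at once, and also applies to finite unions of orbits of different automorphisms.

## 1. Introduction

Let $F$ be the free group of rank $N\ge2$. Unprojectivized Outer space $\mathrm{cv}_N$ consists of the free, minimal, discrete isometric actions of $F$ on $\mathbb R$-trees, up to equivariant isometry. Equivalently, its points are marked metric graphs, and the translation length $\|w\|_T$ of $w\ne1$ is the length of the immersed loop representing $w$. A set $\Sigma\subseteq F$ is *spectrally rigid* if any two points of $\mathrm{cv}_N$ whose translation lengths agree on $\Sigma$ are equal.

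**Theorem.** *Let $N\ge 2$, let $\Phi_1,\dots,\Phi_r\in\operatorname{Aut}(F)$, and let $g_1,\dots,g_r\in F$. Then*
$$\Sigma=\{\Phi_i^n(g_i): 1\le i\le r,\ n\in\mathbb Z\}$$
*is not spectrally rigid. More precisely, there are pairwise distinct trees $T_t\in \mathrm{cv}_N$, indexed by $t\in(0,\frac12)^{N-1}$, whose translation lengths agree on $\Sigma$.*

The case $r=1$ gives the main theorem of Ray [R], which was conjectured by Carette, Francaviglia, Kapovich and Martino [CFKM].

### Previous work

No finite set is spectrally rigid. This is due to Smillie and Vogtmann [SV] for $N\ge3$ and to Cohen, Lustig and Steiner [CLS] for $N=2$. Kapovich [K] observed that the argument of [SV] applies to any set of cyclic words in which some basis element occurs only with bounded exponents. He noted that this covers orbits of atoroidal fully irreducible automorphisms.

Ray [R] extended this criterion to rank two and verified it for every automorphism. His proof rests on the improved relative train track theorem of Bestvina, Feighn and Handel [BFH2], applied to powers of $\Phi$ and $\Phi^{-1}$. It treats exponentially and non-exponentially growing top strata separately. In the first case it also constructs, by a case analysis of graphs, a primitive element crossing the top strata of both train tracks. I know of no other proof, and [R] remains the reference for the result in recent work [Ca].

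### What is new

The contribution is the proof. It uses no train tracks, no classification by growth, and no passage to a power of $\Phi$. To my knowledge, the extension to several automorphisms is also new.

The idea is to measure the forward orbit in the bases $\Phi^m(X)$, for a fixed basis $X$. A rescaled limit of these length functions, taken along record times, is nonzero and bounded on the forward orbit (Lemma 3). By bounded cancellation, a basis element of positive limit length then occurs in that orbit only with bounded exponents. One change of basis produces an element that works for both $\Phi$ and $\Phi^{-1}$ (Lemma 4). These two lemmas replace the whole train track analysis of [R]. Lemmas 1, 2 and 5 are versions of known facts, and we prove them as well.

### Notation and standard facts

A *basis* is a free basis of $F$, and an element is *primitive* if it belongs to some basis. For a basis $X$, write $|w|_X$ for word length, $\|w\|_X$ for cyclically reduced length, and $T_X$ for the Cayley tree, whose vertex set is $F$. A word *occurs in $w$ over $X$* if it is a prefix of some cyclically reduced $X$-word conjugate to $w$.

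Writing $w$ as a conjugate of a cyclically reduced word shows that
$$\|w\|_X=|w^2|_X-|w|_X,\qquad |w^k|_X\ge |k|\,\|w\|_X\quad(k\in\mathbb Z).\tag{1}$$

We also use three elementary facts about the tree $T_X$ (see [S, CM]).

* Each $w\ne1$ has an axis $A_w$, and $d(p,wp)=\|w\|_X+2d(p,A_w)$ for every vertex $p$.
* If $A_v$ and $A_w$ are disjoint, then $\|vw\|_X=\|v\|_X+\|w\|_X+2d(A_v,A_w)$.
* Finitely many pairwise intersecting subtrees have a common vertex.

## 2. Two inequalities

We need Cooper's bounded cancellation lemma [Co], with the linear constant known from [BFH1, GJLL]. Here is a direct proof.

**Lemma 1.** *Let $X,Y$ be bases and put $B=\sum_{x\in X}|x|_Y$. If the concatenation $uv$ is a reduced $X$-word, then*
$$|uv|_Y\ge |u|_Y+|v|_Y-2B.$$

*Proof.* Subdivide each $x$-edge of $T_X$ into $|x|_Y$ edges, and call the resulting tree $S$. The identity of $F$ extends to an equivariant map $f:S\to T_Y$ sending edges to edges. The fibre $V=f^{-1}(1)$ contains exactly one vertex from each $F$-orbit of vertices of $S$, so $|V|=B-N+1\le B$.

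For vertices $p,q$ of $S$ with $f(p)=f(q)$, define the *depth* $\rho(p,q)$ to be the maximum of $d(f(p),f(z))$ over the vertices $z$ of $[p,q]$.

If depth $j\ge1$ occurs, then so does depth $j-1$. Indeed, let $z$ realize $\rho(p,q)=j$, and let $[p',q']\subset[p,q]$ be the maximal string of consecutive vertices that contains $z$ and whose image avoids $f(p)$. This image lies in one component of $T_Y\setminus\{f(p)\}$. Both $p'$ and $q'$ map to the unique neighbour of $f(p)$ in that component, so $\rho(p',q')=j-1$.

Since $[p,p']\subseteq[p,q]\cup[q,p']$ for any three vertices, the condition $\rho\le j$ is an equivalence relation on $V$ for each $j\ge0$. If depth $j\ge1$ occurs, then by equivariance it occurs for a pair in $V$. In that case $\rho\le j$ has strictly fewer classes than $\rho\le j-1$. Together with the previous paragraph, this shows that all depths are less than $|V|\le B$.

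Now suppose that $c$ letters of the reduced $Y$-word for $u$ cancel against the reduced $Y$-word for $v$. Then the segments $[u^{-1},1]$ and $[1,v]$ of $T_Y$ share a vertex $s$ with $d(1,s)=c$. The segments $[u^{-1},1]$ and $[1,v]$ of $S$ therefore contain vertices $p$ and $q$, respectively, that map to $s$. Since $uv$ is reduced over $X$, we have $1\in[p,q]$. Hence $c\le\rho(p,q)\le B$. ∎

For a basis $X$ and a function $\ell:F\to[0,\infty)$, put
$$P(X)=X\cup\{xx':x,x'\in X,\ x\ne x'\},\qquad D_X(\ell)=\max_{w\in P(X)}\ell(w).$$
The set $P(X)$ is finite and consists of primitive elements.

**Definition.** A *gauge* is a function $\ell:F\to[0,\infty)$, not identically zero, such that the following hold for every basis $X$ and every $w\in F$.

**(A)** $\ \ell(w)\le |w|_X\,D_X(\ell)$.

**(B)** If $a\in X$, $k\in\mathbb Z$, and $a^k$ occurs in $w$ over $X$, then $\ |k|\,\ell(a)\le \ell(w)+4N\,D_X(\ell)$.

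Both inequalities are preserved by positive scaling and by pointwise limits. So a nonzero pointwise limit of rescaled gauges is a gauge.

**Lemma 2.** *For every basis $Y$, the function $\ell=\|\cdot\|_Y$ is a gauge.*

*Proof.* Fix a basis $X$ and put $D=D_X(\ell)$. We first choose a good base point in $T_Y$, by Serre's argument (see [S] and [BF, §4]).

For $x\in X$, the vertices $p$ with $d(p,xp)\le D$ form the vertex set of a subtree $S_x\supseteq A_x$. Any two of these subtrees meet. This is clear if $A_x$ meets $A_{x'}$. Otherwise, the vertex $p$ of $A_{x'}$ nearest to $A_x$ satisfies
$$d(p,xp)=\ell(x)+2d(A_x,A_{x'})\le \ell(xx')\le D,$$
so it lies in $S_x\cap S_{x'}$.

Hence some vertex $p\in F$ lies in every $S_x$, which means that $|p^{-1}xp|_Y\le D$ for all $x\in X$. Replacing $Y$ by $pYp^{-1}$ does not change $\ell$. So we may assume that $|x|_Y\le D$ for all $x\in X$. This gives (A).

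For (B), conjugate $w$ so that $w=a^kv$ is a cyclically reduced $X$-word. Apply Lemma 1, with $B\le ND$, first to $w\cdot w$ and then to $a^k\cdot v$. Using (1), we get
$$\ell(w)=|w^2|_Y-|w|_Y\ \ge\ |w|_Y-2ND\ \ge\ |a^k|_Y-4ND\ \ge\ |k|\,\ell(a)-4ND.\qquad∎$$

## 3. The main argument

**Lemma 3.** *For every $\Phi\in\operatorname{Aut}(F)$ there is a gauge that is bounded on each forward orbit $\{\Phi^n(g):n\ge0\}$, $g\in F$.*

*Proof.* Fix a basis $X$. For $m\ge0$, put
$$L_m(w)=\|w\|_{\Phi^m(X)}=\|\Phi^{-m}(w)\|_X,\qquad \lambda_m=D_X(L_m)\ge1 .$$
Each $L_m$ is a gauge by Lemma 2.

There are a constant $C$ and infinitely many $m$ such that
$$\lambda_j\le C\lambda_m\quad\text{for all }0\le j\le m. \tag{2}$$
Indeed, if $(\lambda_m)$ is bounded, take $C=\sup_j\lambda_j$ and all $m$. Otherwise take $C=1$ and the times $m$ at which the sequence sets a new record.

By (A), we have $0\le L_m(w)/\lambda_m\le|w|_X$ for all $w$. Since $F$ is countable, a diagonal argument gives a sequence of times $m\to\infty$ satisfying (2) along which $L_m/\lambda_m$ converges pointwise. The limit $\ell$ has $D_X(\ell)=1$, so it is nonzero and hence a gauge.

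Fix $g\in F$ and $n\ge0$. For $m\ge n$ in this sequence, (A) and (2) give
$$L_m(\Phi^n(g))=L_{m-n}(g)\le |g|_X\,\lambda_{m-n}\le C\,|g|_X\,\lambda_m .$$
Dividing by $\lambda_m$ and taking the limit gives $\ell(\Phi^n(g))\le C|g|_X$. ∎

**Lemma 4.** *For any gauges $\ell_1,\dots,\ell_s$ there is a primitive element $a$ with $\ell_i(a)>0$ for all $i$.*

*Proof.* We use induction on $s$, the case $s=0$ being trivial. By the inductive hypothesis there is a basis $X=\{x_1,\dots,x_N\}$ with $\ell_i(x_1)>0$ for all $i<s$. Choose $k\ge1$ such that $k\,\ell_i(x_1)>4N D_X(\ell_i)$ for all $i<s$. The set
$$Z=\{x_1^{k+1}x_2,\ x_1^kx_2,\ \dots,\ x_1^kx_N\}$$
is a basis, since it is obtained from $X$ by Nielsen moves.

Since $\ell_s$ is not identically zero, (A) for the basis $Z$ gives an element $a\in P(Z)$ with $\ell_s(a)>0$. This $a$ is primitive. It is also a positive $X$-word beginning with $x_1^k$. So (B) for the basis $X$ gives $\ell_i(a)>0$ for all $i<s$. ∎

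The last step is the non-rigidity criterion that comes from [SV, CLS], as formulated in [K, R]. One construction covers all ranks.

**Lemma 5.** *Let $X=\{a,x_2,\dots,x_N\}$ be a basis, let $\Sigma\subseteq F$, and let $K\ge1$ be an integer. Suppose that $|k|<K$ whenever $a^k$ occurs in an element of $\Sigma$ over $X$. Then there are pairwise distinct trees $T_t\in\mathrm{cv}_N$, indexed by $t\in(0,\frac12)^{N-1}$, whose translation lengths agree on $\Sigma$.*

*Proof.* Put $c_j=a^Kx_j$ and consider the basis $X'=\{a,c_2,\dots,c_N\}$.

We claim that in the cyclically reduced $X'$-word of any $\sigma\in\Sigma$, no letter $c_j^{\pm1}$ is cyclically followed by a letter $c_j^{\pm1}$ with the same index $j$. This is clear if $\sigma$ is conjugate to a power of $a$. Otherwise, write its cyclically reduced $X$-word as
$$y_1a^{e_1}y_2a^{e_2}\cdots y_sa^{e_s},\qquad y_i\in\{x_2,\dots,x_N\}^{\pm1},\quad |e_i|<K,$$
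with indices taken modulo $s\ge1$. Substitute $x_j=a^{-K}c_j$ and collect the powers of $a$.

* If $y_i$ and $y_{i+1}$ have the same sign, then $e_i$ becomes $e_i\pm K\neq0$.
* If they have opposite signs, then $e_i$ is unchanged. In particular, it remains nonzero when $y_{i+1}=y_i^{-1}$.

The resulting $X'$-word is therefore cyclically reduced and has the claimed property.

For $t=(t_2,\dots,t_N)$, build a metric graph as follows. At a base vertex attach a loop of length $1$, marked $a$. For each $j\ge2$, attach to the base vertex a stem of length $t_j$ ending in a loop of length $1-2t_j$. Mark as $c_j$ the path that goes up this stem, around its loop, and back down. This path has length $1$. Every vertex has valence at least three, and the marked graph defines a point $T_t\in\mathrm{cv}_N$.

By the claim, the cyclically reduced $X'$-word of each $\sigma\in\Sigma$ traces a loop without backtracking. Hence $\|\sigma\|_{T_t}=\|\sigma\|_{X'}$, independently of $t$. On the other hand, $\|c_j\|_{T_t}=1-2t_j$, so the trees $T_t$ are pairwise distinct. ∎

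**Proof of the Theorem.** The set $\Sigma$ is the union of $2r$ forward orbits $\Sigma_1,\dots,\Sigma_{2r}$, under the automorphisms $\Phi_1^{\pm1},\dots,\Phi_r^{\pm1}$. Lemma 3 gives gauges $\ell_1,\dots,\ell_{2r}$ with $\ell_i$ bounded on $\Sigma_i$. Lemma 4 gives a primitive element $a$ with $\ell_i(a)>0$ for all $i$. Let $X$ be a basis containing $a$. If $a^k$ occurs in an element of $\Sigma_i$ over $X$, then (B) gives
$$|k|\le\frac{\sup_{\Sigma_i}\ell_i+4N\,D_X(\ell_i)}{\ell_i(a)} .$$
Choose an integer $K$ greater than these $2r$ bounds and apply Lemma 5. ∎

## 4. Remarks

1. The element $a$ and the basis $X$ depend only on the automorphisms, and not on the elements $g_i$. So the proof also recovers Ray's stronger intermediate result that every automorphism has his Property $\mathcal P$.

2. The graph defining $T_t$ has volume $N-\sum_j t_j$. For $N\ge3$, fixing $\sum_jt_j$ and rescaling gives an $(N-2)$-parameter family of volume-one graphs whose lengths agree on $\Sigma$.

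3. Taking limits of rescaled length functions is a standard device [CM], and record times are familiar from the theory of nonexpanding maps [Kar]. Lemma 3 is a weak substitute for the existence of an $\mathbb R$-tree whose length function satisfies $\ell\circ\Phi^{-1}=\lambda\ell$ with $\lambda\ge1$, which is proved in [GJLL] using train tracks. We need only boundedness along forward orbits, and record times are enough for that.
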